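\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CL}{\mathrm{CL}}
\newcommand{\CLs}{\mathrm{CL}_{\mathrm{sc}}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\fA}{\mathfrak A}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\TR}{TR}
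\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Traces and sums of two commutators]
{Traces on classical pseudodifferential operators and sums of two commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lesch and Neira Jim\'enez classified the linear functionals on the classical
pseudodifferential operators of a given order on a closed manifold which vanish
on commutators with all operators of order zero. We show that it is enough to
test commutators with two fixed operators. Their order can be prescribed
arbitrarily, and one operator is never enough. Equivalently, every operator
whose residue trace (resp.\ canonical trace) vanishes is of the form
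$[P_1,Q_1]+[P_2,Q_2]$ with fixed $P_1,P_2$, with the best possible orders and
with no smoothing remainder. This holds on every closed connected manifold of
dimension at least two and for every vector bundle.

We deduce that on a trivial bundle any sum of commutators of operators of orders
$a$ and $b$ is a sum of two such commutators. In this generality two cannot be
replaced by one, even if both entries are free.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and formulation of the results}

Throughout the paper $E$ is a hermitian vector bundle over a closed connected
riemannian manifold $M$, and $n=\dim M>1$. For $s\in\R$ we write
$\CL^s=\CL^s(M,E)$ for the classical pseudodifferential operators of order $s$
on sections of $E$, and $\CLs^s\supset\CL^{s-1}$ for those whose leading symbol
$\sigma_s$ is scalar. For operators on functions the two spaces agree and are
denoted by $\CL^s(M)$. The smoothing operators are denoted by $\cS$, and those
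of trace zero by $\cS_0$. We put $[P,\CL^b]=\{[P,Q]\mid Q\in\CL^b\}$, while
$[\CL^a,\CL^b]$ stands for the linear span of the commutators.

Each $\CL^s$ carries a distinguished functional. It is the residue trace of
\textsc{Guillemin} \cite{Gui85} and \textsc{Wodzicki} \cite{Wod87} or the
canonical trace of \textsc{Kontsevich} and \textsc{Vishik} \cite{KoVi95},
depending on $s$:
\begin{equation}
 \tau_s:=\begin{cases}\Res,& s\in\Z_{\ge -n},\\
                      \TR, & s\in\R\setminus\Z_{\ge -n},\end{cases}
 \qquad \cK^s:=\{A\in\CL^s\mid\tau_s(A)=0\}.
\end{equation}
For $s\ne-n$ the functional $\tau_s$ extends $\tau_{s-1}$, and we put
$\bar\tau_s:=\tau_s$. We let $\bar\tau_{-n}$ be a fixed linear extension of
$\tau_{-n-1}=\Tr$ to $\CL^{-n}$.

A \emph{hypertrace} on $\CL^s(M)$ is a linear functional which vanishes on
$[\CL^0(M),\CL^s(M)]$. The main theorem of \textsc{Lesch} and \textsc{Neira
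Jim\'enez} \cite[Thm.\ 1.1]{LeNe13} says that the hypertraces are the functionals
$\lambda\bar\tau_s+T\circ\sigma_s$, and that for $a\in\Z_{\le0}$ every trace on
the algebra $\CL^a(M)$ restricts to a multiple of $\tau_{2a-1}$ on
$\CL^{2a-1}(M)$. This refines uniqueness theorems of Wodzicki,
\textsc{Lescure} and \textsc{Paycha} \cite{LePa07}, and \textsc{Maniccia},
\textsc{Schrohe}, and \textsc{Seiler} \cite{MSS08}; see \textsc{Ponge}
\cite{Pon10} for a unified treatment and for the history.

Theorems of this kind correspond to representations of operators as sums of
commutators. In the known ones (\cite[Prop.\ 4.7]{Les99}, \cite{Pon10},
\cite[Sec.\ 4]{LeNe13}) the number of terms grows with $n$. The construction in
\cite{LeNe13}, for instance, uses at least $2n-1$ fixed operators and leaves a
smoothing remainder. The remainder costs further commutators, among them those
from the theorem of Wodzicki and \textsc{Guillemin} \cite[Thm.\ A.1]{Gui93} on
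$\cS_0$, in which both entries depend on the given operator. We are not aware of
an earlier bound that is independent of $M$. Our main result gives the optimal
number of fixed operators.

\begin{theorem}\label{t:A}
Let $a\in\R$. There are $P_1,P_2\in\CLs^a$ such that the following holds for all
$b\in\R$.

\textup{1.} One has
\begin{equation}\label{eq:A}
 [P_1,\CL^b]+[P_2,\CL^b]=\cK^{a+b-1},\qquad [P_1,\cS]+[P_2,\cS]=\cS_0.
\end{equation}

\textup{2.} Let $\tau$ be a linear functional on $\CL^{a+b}$ with
$\tau([P_1,Q])=\tau([P_2,Q])=0$ for all $Q\in\CL^b$. Then
\[
 \tau=\lambda\,\bar\tau_{a+b}+T\circ\sigma_{a+b}
\]
for a unique $\lambda\in\C$ and a unique linear functional $T$ on the space of
leading symbols.

\textup{3.} The number two is optimal: $[P,\CL^b]\subsetneq\cK^{a+b-1}$ for every
$P\in\CLs^a$.
\end{theorem}

No continuity is assumed of $\tau$ or asserted of $T$. The choices $a=0$ and
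$a=b\in\Z_{\le0}$ give the two parts of \cite[Thm.\ 1.1]{LeNe13}, with the trace
property required for two operators only. Another consequence is that, for any
$E$, every element of $\CL^\Z=\bigcup_{k\in\Z}\CL^k$ with vanishing residue is a
sum of two commutators in $\CL^\Z$.

If $E$ has rank greater than one, then $[\CL^a,\CL^b]$ also contains operators of
order $a+b$. One may ask how many commutators are needed for this whole space,
and whether a single one suffices if both entries may vary.

\begin{theorem}\label{t:B}
Let $a,b\in\R$.

\textup{1.} If $E=M\times\C^d$ with $d\ge1$, there are $P_1,P_2\in\CL^a$,
independent of $b$, such that $[\CL^a,\CL^b]=[P_1,\CL^b]+[P_2,\CL^b]$.

\textup{2.} If $E=M\times\C^2$, some element of $[\CL^a,\CL^b]$ is not of the form
$[P,Q]$ with $P\in\CL^a$, $Q\in\CL^b$.

\textup{3.} If $M=\C P^m$ and $E=L\oplus\C$, with $L$ the tautological line
bundle, some element of $[\CL^a,\CL^b]$ needs at least $m/2$ such commutators.
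So triviality cannot be dropped in part \textup{1}.

\textup{4.} Every self--adjoint element of $[\CL^0(M),\CL^b(M)]$ is a sum of two
terms $i[P,Q]$ with self--adjoint $P\in\CL^0(M)$, $Q\in\CL^b(M)$. For $b\ne1-n$
one term does not always suffice.
\end{theorem}

One question remains open. We do not know whether, for operators on functions and
without self--adjointness, every element of $\cK^{a+b-1}$ is a single commutator
with both entries depending on it. The corresponding questions for vector fields
and for compact operators were recently answered affirmatively by \textsc{Zeng}
\cite{Zen26} and \textsc{Liu} \cite{Liu26}.

Here is an outline of the proof of Theorem \ref{t:A}. We look for $H\in\CLs^0$
and an invertible $P\in\CLs^a$, and put $P_1=HP$, $P_2=P$. By the identities
\begin{align}
 [BB',Q]&=[B,B'Q]+[B',QB],\label{eq:prod}\\
 [[B,B'],Q]&=[B,[B',Q]]-[B',[B,Q]],\label{eq:jac}\\
 [B^{-1},Q]&=-[B,B^{-1}QB^{-1}],\label{eq:inv}
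\end{align}
a commutator with any operator built from $H$ and $P$ is of the form
$[H,Q_1]+[P,Q_2]$. For a generic pair, the iterated Poisson brackets of the
leading symbols have differentials which span the cotangent spaces of
$T^*M\setminus M$. We prove this by the method of the embedding theorem of
\textsc{Takens} \cite{Tak81}. Together with the homogeneous cohomology of
\cite[Sec.\ 2]{LeNe13} it gives \eqref{eq:A} modulo $\cS$.

The main difficulty is to remove the smoothing remainder without adding a
commutator. Consider the algebra $\cB$ of all $B$ with
$[B,\cS]\subset[H,\cS]+[P,\cS]$. Using the Weyl functional calculus of
\textsc{Anderson} \cite{And69} and a Borel summation, we show that $\cB$ contains
every operator of integer order up to a smoothing error. Only finitely many
differential operators are needed to produce $\cS_0$, so only finitely many
errors matter. We store these errors in a smoothing perturbation of $P$, in
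blocks which are off--diagonal for the spectral decomposition of $H$, and recover
them with functions of $H$. Storing operators in matrix corners is a familiar
device in generator problems for $C^*$--algebras, cf.\ \textsc{Olsen} and
\textsc{Zame} \cite{OlZa76}.

Section \ref{s:prelim} fixes notation and lists the results we quote. Section
\ref{s:gen} treats leading symbols and Section \ref{s:smooth} treats smoothing
operators. Theorem \ref{t:A} is proved in Section \ref{s:main} and Theorem
\ref{t:B} in Section \ref{s:free}.

\section{Symbols, weights and tracial functionals}\label{s:prelim}

\subsection{Homogeneous symbols}

Let $Y=T^*M\setminus M$, with symplectic form $\omega$ and Liouville vector field
$\cX$. Let $Z$ be the manifold of rays in $Y$. It is compact and connected, and we
identify it with $\{r=1\}$ whenever a positive function $r$ of degree one is
given. By $\cP^s$ (resp.\ $\cP^s_E$) we denote the smooth functions (resp.\
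sections of $\End E$) on $Y$ which are homogeneous of degree $s$. We write
$X_g=\{g,\cdot\}$. Divergences on $Y$ refer to $\omega^n$, so that
\begin{equation}\label{eq:div}
 \dv(\phi X_g)=\{g,\phi\},\qquad \dv(f\cX)=(n+s)f\quad\text{for }f\in\cP^s.
\end{equation}
Put $\res f=\int_Zf\,\iota_\cX\omega^n$ for $f\in\cP^{-n}$, and $\res f=0$ in all
other degrees. If $f\in\cP^s$ and $\res f=0$, then by \cite[Sec.\ 2.1]{LeNe13} the
form $f\omega^n$ has a homogeneous primitive $\iota_\cV\omega^n$. In other words,
\begin{equation}\label{eq:coh}
 f=\dv\cV\quad\text{for a homogeneous complex vector field }\cV
 \text{ raising degrees by }s.
\end{equation}

For $G\in\CLs^s$ define $D_G:\cP^t_E\to\cP_E^{s+t-1}$ by
\[
 D_G\,\sigma_t(Q)=i\,\sigma_{s+t-1}([G,Q]).
\]
If $G$ has the local symbol $g+g_{s-1}+\dots$, then $D_Gq=X_gq+i[g_{s-1},q]$.
Thus $D_G$ is a section of the complex vector bundle $\fA\to Y$ whose sections are
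locally of the form $\cV+\ad m$, with $\cV$ a vector field and $m$ a section of
$\End E$. There is an exact sequence
\[
 0\longrightarrow\mathfrak{sl}(E)\xrightarrow{\ \ad\ }\fA
 \longrightarrow TY\otimes\C\longrightarrow0.
\]
If $G\in\CL^{s-1}$, then $D_G=i\ad\sigma_{s-1}(G)$. If $G'\in\CLs^{s'}$ has leading
symbol $g'$, then $i[G,G']\in\CLs^{s+s'-1}$ has leading symbol $\{g,g'\}$, and
\begin{equation}\label{eq:leib}
 D_{GG'}=gD_{G'}+g'D_G.
\end{equation}

\subsection{Weights}

A \emph{weight} is a positive definite elliptic operator $\Lambda\in\CLs^1$. Its
leading symbol will be called $r$. By \textsc{Seeley} \cite{See67},
$\Lambda^s\in\CLs^s$, and the homogeneous components of its symbol depend
continuously on $s$. We have
\begin{equation}\label{eq:power}
 D_{\Lambda^s}=s\,r^{s-1}D_\Lambda,\qquad s\in\R.
\end{equation}
This follows from \eqref{eq:leib} for rational $s$, and then by continuity.

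Let $(e_j)$ be an orthonormal eigenbasis of $\Lambda$, with eigenvalues
$\lambda_j\asymp j^{1/n}$. The Sobolev space $L^2_k$ is normed by
$\|\Lambda^ku\|$. In the basis $(e_j)$, $\cS$ is the Fr\'echet space of rapidly
decreasing matrices. Its topology is given by the Hilbert--Schmidt norms
$\|Q\|_k=\|\Lambda^kQ\Lambda^k\|_{\mathrm{HS}}$, $k\in\Z_{\ge0}$.

\begin{lemma}\label{l:schur}
Let $U,V$ be classical operators with $Ue_j=u_je_j$, $Ve_j=v_je_j$ and
$|u_j-u_l|\le C(\lambda_j+\lambda_l)^N|v_j-v_l|$. Then there is a linear map
$L:\cS\to\cS$ with $[U,Q]=[V,LQ]$. If $N=0$, then $\|LQ\|_k\le C\|Q\|_k$ for all
$k$.
\end{lemma}

\begin{proof}
Multiply the entry $Q_{jl}$ by $(u_j-u_l)/(v_j-v_l)$, and by $0$ if $v_j=v_l$.
\end{proof}

\subsection{Tracial functionals}

We use the following facts from \cite{Wod87} and \cite{KoVi95}. The residue trace
vanishes on all commutators, and on $\CL^s$ for $s\notin\Z_{\ge-n}$. On $\CL^{-n}$
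it is a non--zero multiple of $\res\circ\tr\circ\,\sigma_{-n}$. The canonical trace
equals $\Tr$ in orders $<-n$, and it vanishes on $[\CL^s,\CL^t]$ if $s+t\notin\Z$.

For a weight $\Lambda$, let $\Tr_\Lambda(A)$ be the finite part at $z=0$ of the
meromorphic continuation of $\Tr(A\Lambda^{-z})$. It is linear and equals $\Tr$ in
orders $<-n$. The trace defect formula (\textsc{Melrose} and \textsc{Nistor}
\cite{MeNi96}, see also \textsc{Grubb} \cite{Gru05}) states that
\begin{equation}\label{eq:defect}
 \Tr_\Lambda([A,B])=\Res\bigl(A[\log\Lambda,B]\bigr),
 \qquad A\in\CL^s,\ B\in\CL^t.
\end{equation}
Here $[\log\Lambda,B]\in\CL^{t-1}$. Its leading symbol is $-i\{\log r,g\}$ if $B$
has the scalar leading symbol $g$. The right hand side of \eqref{eq:defect}
vanishes for $s+t<1-n$. Altogether we obtain
\begin{equation}\label{eq:easy}
 [\CLs^s,\CL^t]\subset\cK^{s+t-1}\qquad\text{for all }s,t\in\R.
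\end{equation}

\section{Generating pairs}\label{s:gen}

\subsection*{Standing assumptions}
In this section and the next, $a\in\{0,1\}$. The other orders will be reduced to
$a=1$ in Section \ref{s:main}.

\subsection{Definition and existence}

Let $H\in\CLs^0$ and $P\in\CLs^a$ be self--adjoint, with leading symbols $h$ and
$p$. Given $K\ge1$, we list the self--adjoint operators
\[
 H,\quad P,\quad (i\ad P)^kH\in\CLs^{k(a-1)},\quad (i\ad H)^kP\in\CLs^{a-k},
 \qquad 1\le k\le K,
\]
as $G_1,\dots,G_N$. We write $s_j\in\Z$ for the indicated order of $G_j$ and
$g_j\in\cP^{s_j}$ for its leading symbol. The $g_j$ are the real functions $h$, $p$,
$X_p^kh$ and $X_h^kp$.

\begin{dfn}
The pair $(H,P)$ is \emph{generating} if $p>0$ and, for some $K$,
\begin{enumerate}
\item[(G1)] $D_{G_1},\dots,D_{G_N}$ span every fibre of $\fA$;
\item[(G2)] $(g_1,\dots,g_N)$ separates any two points of $Y$ on different rays.
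\end{enumerate}
\end{dfn}

These conditions do not change if smoothing operators are added. By (G1) the $dg_j$
span the cotangent spaces of $Y$. In particular $h$ is not constant.

\begin{prop}\label{p:exist}
Generating pairs exist.
\end{prop}

\begin{proof}
We repeatedly use the following observation. Let $\Omega$ be a manifold, $\cW$ a
finite dimensional real vector space, and $F:\Omega\times\cW\to\R^K$ a smooth map
such that each $F(x,\cdot)$ is affine and onto. If $K>\dim\Omega$, then
$F(\cdot,w)$ has no zero for almost all $w$, because $F^{-1}(0)$ is a manifold of
dimension less than $\dim\cW$.

Fix a positive $r\in\cP^1$. Take $K$ larger than the real dimension of the total
space of $\fA$; in particular $K>4n$.

\emph{1. The leading symbols.} Choose a finite dimensional space
$\cW\subset C^\infty(Z,\R)\subset\cP^0$ which contains the constants and in which
the $(K+1)$--jets at any two distinct points can be prescribed. The polynomials of
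sufficiently high degree in an embedding of $Z$ will do. Put $h=w_1$ and
$p=r^aw_2$, where $w_1,w_2\in\cW$ and $w_2>0$. Let $Y_p$ be the open cone on which
$X_p\notin\R\cX$, and define $Y_h$ likewise.

We claim that $Y_p\cup Y_h=Y$ for almost all $(w_1,w_2)$. If $a=1$, then
$\cX p=p\ne0$, so $X_p\ne0$, while $X_pp=0$. Thus $Y_p=Y$. If $a=0$, then at a ray
outside $Y_p\cup Y_h$ both $dw_1$ and $dw_2$ vanish on the contact hyperplane of
$Z$. These are $4n-4$ independent linear conditions, and $4n-4>\dim Z$ since
$n>1$. The observation, applied in local frames, proves the claim.

Now fix $w_2$ and put $u_k=X_p^kh$ for $1\le k\le K$. We can write
$X_p=r^{a-1}(\bar X+\gamma\cX)$, with a function $\gamma$ and a vector field
$\bar X$ on $Z$. The field $\bar X$ does not vanish at the rays in $Y_p$, and
\[
 u_k=r^{k(a-1)}\bigl(\bar X^kw_1+\text{terms of order $<k$ in }w_1\bigr).
\]
Let $y\in Y_p$. As a functional of the jet of $w_1$, $u_k(y)$ has order exactly
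$k$. For $v\in T_yY\setminus\R\cX$, the derivative $vu_k$ has order exactly $k+1$.
Functionals of different orders are linearly independent. Hence each of the
vectors
\begin{equation}\label{eq:three}
 \bigl(u_k(y)\bigr)_k,\qquad (vu_k)_k,\qquad \bigl(u_k(y)-u_k(y')\bigr)_k,
\end{equation}
where $y'$ is not on the ray of $y$, defines a surjection $\cW\to\R^K$. The
parameters $y$, $(y,v)$ and $(y,y')$ range over manifolds of dimension at most
$4n$. So for almost all $w_1$ none of the vectors \eqref{eq:three} ever vanishes.

The same argument applies to $X_h^kp$ on $Y_h$, with $w_1$ fixed and $w_2$ varying.
The exceptional sets of pairs $(w_1,w_2)$ are $\sigma$--compact, hence null sets by
Fubini's theorem. Fix a pair outside them. Then (G2) holds, and no non--radial
tangent vector is annihilated by all $dg_j$. Nor is $\cX$. For $a=1$ we have
$\cX p=p$. For $a=0$, $\cX$ multiplies $X_p^kh$ and $X_h^kp$ by $-k$, and these
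functions have no common zero. Thus the $X_{g_j}$ span $TY$.

\emph{2. The next order.} Choose a finite dimensional space $\cW'$ of hermitian
sections of $\End E$ over $Z$ in which the $K$--jet at any point can be prescribed.
Let $H_0,P_0$ be self--adjoint with leading symbols $h,p$, and put
\[
 H=H_0+\Op(r^{-1}m_1),\qquad P=P_0+\Op(r^{a-1}m_2),\qquad m_1,m_2\in\cW'.
\]
Here $\Op$ is a linear right inverse of the leading symbol map which commutes with
adjoints. Fix $m_2$ and let $U_k=(i\ad P)^kH$. Then $D_{U_k}$ is affine in $m_1$,
with linear part $i\ad\bigl(D_P^k(r^{-1}m_1)\bigr)$. The top order term of
$D_P^k(r^{-1}m_1)$ is a positive multiple of $\bar X^km_1$.

Let $\Omega$ be the open set of all $\ell\in\fA_y^*$, $y\in Y_p$, such that
$\operatorname{Re}\ell(i\ad m)\ne0$ for some hermitian $m$. For $\ell\in\Omega$ the
linear part of $m_1\mapsto\operatorname{Re}\ell(D_{U_k})$ has order exactly $k$.
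By the observation, for almost all $m_1$ no $\ell\in\Omega$ annihilates all
$D_{U_k}$. Argue in the same way on $Y_h$ with $(i\ad H)^kP$, and apply Fubini's
theorem.

For the resulting pair, let $\ell\in\fA_y^*$ annihilate all $D_{G_j}$. Then so does
$i\ell$, and therefore $\ell$ vanishes on $\mathfrak{sl}(E)$. Thus $\ell$ is a
covector on $Y$ which annihilates all $X_{g_j}$, and $\ell=0$. This proves (G1).
\end{proof}

\subsection{Leading symbols of sums of two commutators}

For a pair $(H,P)$ of orders $0$ and $a$, and for $c\in\R$, put
\begin{equation}\label{eq:Cc}
 \cC^c=\cC^c(H,P):=[H,\CL^c]+[P,\CL^{c-a}].
\end{equation}

\begin{prop}\label{p:symbol}
Let $(H,P)$ be generating.

\textup{1.} Every $f\in\cP_E^{c-1}$ with $\res\tr f=0$ is the leading symbol of an
element of $\cC^c$.

\textup{2.} There is $\Theta\in\cC^{1-n}\cap\CL^{-n-1}$ with $\Tr\Theta\ne0$.
\end{prop}

\begin{proof}
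A commutator with an operator with scalar leading symbol gains one order. Hence
\eqref{eq:jac} and induction give
\begin{equation}\label{eq:Gj}
 [G_j,\CL^{c-s_j}]\subset\cC^c,\qquad j=1,\dots,N.
\end{equation}
By (G1), a homogeneous section of $\fA$ (resp.\ $TY\otimes\C$) is a combination of
the $D_{G_j}$ (resp.\ $X_{g_j}$) with homogeneous coefficients. Indeed, one finds
smooth coefficients over $Z$ and extends them by homogeneity.

1. By \eqref{eq:Gj} it suffices to write $f=\sum D_{G_j}q_j$ with
$q_j\in\cP_E^{c-s_j}$. We treat the scalar and the trace--free part of $f$
separately.

If $f$ is scalar, take $\cV$ as in \eqref{eq:coh} and write
$\cV=\sum\phi_jX_{g_j}$ with $\phi_j\in\cP^{c-s_j}$. Then $f=\sum D_{G_j}\phi_j$ by
\eqref{eq:div}.

If $f$ is trace--free, it is a finite sum of terms $[m,q]$ with $m\in\cP_E^0$ and
$q\in\cP_E^{c-1}$. Write $\ad m=\sum\phi_jD_{G_j}$ with $\phi_j\in\cP^{1-s_j}$. Then
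$\sum\phi_jX_{g_j}=0$, and taking the divergence gives $\sum\{g_j,\phi_j\}=0$.
Therefore $\sum D_{G_j}(\phi_jq)=[m,q]$.

2. Let $\Lambda$ be a weight and write $r^{-n}\cX=\sum\phi_jX_{g_j}$ with
$\phi_j\in\cP^{1-n-s_j}$. Taking the divergence, and applying both sides to
$\log r$, we find
\[
 \sum\{g_j,\phi_j\}=0,\qquad \sum\phi_j\{g_j,\log r\}=r^{-n}.
\]
Choose $\Phi_j\in\CLs^{1-n-s_j}$ with leading symbol $\phi_j$, and put
$\Theta=\sum[\Phi_j,G_j]\in\cC^{1-n}$. By the first identity,
$\Theta\in\CL^{-n-1}$. By \eqref{eq:defect} and the second identity, $\Tr\Theta$ is
the residue trace of an operator of order $-n$ with leading symbol $ir^{-n}$. This
is not zero.
\end{proof}

\section{Smoothing operators as sums of two commutators}\label{s:smooth}

The goal of this section is the following result.

\begin{theorem}\label{t:smooth}
There is a generating pair $(H,P)$ with $[H,\cS]+[P,\cS]=\cS_0$.
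\end{theorem}

We study the space
\[
 \cB=\cB(H,P):=\bigl\{B\in\CL^\Z\bigm|[B,\cS]\subset[H,\cS]+[P,\cS]\bigr\}.
\]
By \eqref{eq:prod} and \eqref{eq:inv} it is a unital algebra which is closed under
inversion in $\CL^\Z$. It contains $H$ and $P$, and hence all $G_j$.

\subsection{Smooth functional calculus}

Let $B=(B_1,\dots,B_N)$ be self--adjoint elements of $\CLs^0$ with leading symbols
$\beta=(\beta_1,\dots,\beta_N)$. For $F\in C_c^\infty(\R^N)$, written as
$F(x)=\int\hat F(t)e^{it\cdot x}dt$, the Weyl calculus \cite{And69} defines
$F(B)=\int\hat F(t)e^{it\cdot B}dt$. For $N=1$ this is the usual functional
calculus. The first part of the next lemma is essentially standard; we include a
proof since we need the estimates.

\begin{lemma}\label{l:weyl}
\textup{1.} $F(B)\in\CLs^0$ and $\sigma_0(F(B))=F\circ\beta$.

\textup{2.} There are linear maps $L_j:\cS\to\cS$, bounded for each norm
$\|\cdot\|_k$, such that $[F(B),Q]=\sum_j[B_j,L_jQ]$ for all $Q\in\cS$.
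\end{lemma}

\begin{proof}
Put $T=t\cdot B$. We call a continuous family parametrized by
$(s,t)\in[0,1]\times\R^N$ \emph{temperate} if each of its seminorms is bounded by a
polynomial in $|t|$. The operator $e^{isT}$ is unitary on $L^2$, and
\[
 [\Lambda^k,e^{isT}]=i\int_0^se^{is'T}[\Lambda^k,T]e^{i(s-s')T}ds'.
\]
Here $[\Lambda^k,T]\in\CL^{k-1}$ is linear in $t$. By induction on $k\ge0$ and by
duality, $e^{isT}$ is temperate as an operator on $L^2_k$ for every $k\in\Z$.
Part 2 follows, with
\[
 L_jQ=\int_{\R^N}\int_0^1it_j\hat F(t)\,e^{isT}Qe^{i(1-s)T}\,ds\,dt.
\]

For part 1, let $\Op$ denote continuous linear right inverses of the leading
symbol maps, with $\Op(1)=1$. We construct temperate families $U_l$ in $\CL^0$,
$l\ge1$, such that $U_l|_{s=0}=1$ and $R_l:=(\partial_s-iT)U_l$ is temperate in
$\CL^{-l}$. Namely, put
\[
 U_1=\Op(e^{ist\cdot\beta}),\qquad
 U_{l+1}=U_l-\Op\Bigl(\int_0^se^{i(s-s')t\cdot\beta}\sigma_{-l}(R_l(s'))\,ds'\Bigr).
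\]
Then $U_l(1)-e^{iT}=\int_0^1e^{i(1-s)T}R_l(s)\,ds$ is temperate as an operator
$L^2_k\to L^2_{k+l}$. Let $A_l=\int\hat F(t)U_l(1)\,dt\in\CL^0$. We have
$A_{l+1}-A_l\in\CL^{-l}$, and $F(B)-A_l$ maps $L^2_k$ boundedly to $L^2_{k+l}$ for
all $k$. So $F(B)$ differs from an asymptotic limit of the $A_l$ by a smoothing
operator. Finally $\sigma_0(A_1)=F\circ\beta$.
\end{proof}

\subsection{The algebra \texorpdfstring{$\cB$}{B} modulo smoothing operators}

\begin{prop}\label{p:modS}
If $(H,P)$ is generating, then $\cB+\cS=\CL^\Z$.
\end{prop}

\begin{proof}
\emph{1. $\cB$ contains a weight.} If $a=1$, take $\Lambda=P+\lambda$ with a large
constant $\lambda$.

If $a=0$, then all $s_j\le0$. By (G1), at each point some $\cX g_j=s_jg_j$ is
non--zero. With $m$ a common multiple of the non--zero $|s_j|$, the operator
\[
 T=\sum_{s_j<0}G_j^{2m/|s_j|}\in\cB\cap\CLs^{-2m}
\]
is therefore non--negative and elliptic. Let $\Pi\in\cS$ be the orthogonal
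projection onto its kernel. Then $\Lambda=(T+\Pi)^{-1/(2m)}$ is a weight. In a
common eigenbasis, the eigenvalues of $T$ are $t_j=\lambda_j^{-2m}$, except that
$t_j=0$ and $\lambda_j=1$ on $\ker T$. Thus
$|\lambda_j-\lambda_l|\le(\lambda_j+\lambda_l)^{2m+1}|t_j-t_l|$, and
$\Lambda\in\cB$ by Lemma \ref{l:schur}.

We use this weight from now on, and $Z=\{r=1\}$. Since $\Lambda^{\pm1}\in\cB$, it
suffices to prove $\CL^0\subset\cB+\cS$.

\emph{2. Scalar leading symbols.} Put
$B_j=\frac12(G_j\Lambda^{-s_j}+\Lambda^{-s_j}G_j)\in\cB\cap\CLs^0$. These operators
are self--adjoint, and their leading symbols $\beta_j$ agree with $g_j$ on $Z$. By
(G1) and (G2), $\beta:Z\to\R^N$ is an embedding. By Lemma \ref{l:weyl}, every
element of $\cP^0$ is the leading symbol of some $F(B)\in\cB$.

\emph{3. Matrix leading symbols.} Let $y\in Z$ and let $m$ be an element of the
fibre of $\End E$ at $y$. By (G1), $i\ad m=\sum c_jD_{G_j}(y)$ with $c_j\in\C$.
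Then $\sum c_jdg_j(y)=0$, and evaluating on $\cX$ gives $\sum c_js_jg_j(y)=0$. By
\eqref{eq:leib} and \eqref{eq:power},
$D_{B_j}(y)=D_{G_j}(y)-s_jg_j(y)D_\Lambda(y)$. Hence
\[
 W=\sum c_j\bigl(B_j-\beta_j(y)\bigr)\quad\text{satisfies}\quad D_W(y)=i\ad m.
\]
In particular $\sigma_0(W)$ vanishes to second order at $y$. By Hadamard's lemma it
is a finite sum $\sum(F_\nu\circ\beta)(F_\nu'\circ\beta)$ in which all factors
vanish at $y$. The operator $W'=W-\sum F_\nu(B)F_\nu'(B)$ lies in
$\cB\cap\CL^{-1}$, and \eqref{eq:leib} gives
$i\ad\sigma_{-1}(W')(y)=D_{W'}(y)=i\ad m$. So the leading symbol of
$W'\Lambda\in\cB\cap\CL^0$ at $y$ equals $m$ up to a scalar.

Since $1\in\cB$ and $Z$ is compact, there are finitely many
$C_\nu\in\cB\cap\CL^0$ whose leading symbols span $\End E$ at every point.

\emph{4. Summation.} By steps 2 and 3, every $A\in\CL^0$ has an asymptotic expansion
$A\sim\sum_\nu C_\nu\sum_{l\ge0}F_{\nu,l}(B)\Lambda^{-l}$. It remains to show that
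every series $\sum_lF_l(B)\Lambda^{-l}$ has an asymptotic sum in $\cB$.

For $l\ge1$ let $\phi_l(\lambda)=\min(\lambda^{-l},\varepsilon_l)$, with
$\varepsilon_l>0$ to be chosen. Then $\phi_l(\Lambda)-\Lambda^{-l}\in\cS$. Moreover
\[
 \phi_l\le\varepsilon_l,\qquad \lambda^{l-1}\phi_l(\lambda)\le\varepsilon_l^{1/l},
 \qquad \operatorname{Lip}(\phi_l)\le l\,\varepsilon_l^{1+1/l}.
\]
Put $A_l=F_l(B)\phi_l(\Lambda)$. Let $L_{l,j}$ be the maps of Lemma \ref{l:weyl} for
$F_l$, and let $L_l$ be the map of Lemma \ref{l:schur} for $U=\phi_l(\Lambda)$,
$V=\Lambda$. By \eqref{eq:prod},
\begin{equation}\label{eq:borel}
 [A_l,Q]=\sum_j\bigl[B_j,L_{l,j}(\phi_l(\Lambda)Q)\bigr]
          +\bigl[\Lambda,L_l(QF_l(B))\bigr],\qquad Q\in\cS.
\end{equation}
Choose $\varepsilon_l$ so small that the following maps have norm at most $2^{-l}$:
\begin{itemize}
\item $A_l:L^2_k\to L^2_{k+l-1}$, for $|k|\le l$;
\item $Q\mapsto L_{l,j}(\phi_l(\Lambda)Q)$ and $Q\mapsto L_l(QF_l(B))$ with respect
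to $\|\cdot\|_k$, for $0\le k\le l$.
\end{itemize}
By the first condition $A'=F_0(B)+\sum_{l\ge1}A_l$ converges, and its tail over
$l\ge l_0$ maps $L^2_k$ boundedly to $L^2_{k+l_0-1}$ for all $k$. Thus $A'\in\CL^0$
and $A'\sim\sum F_l(B)\Lambda^{-l}$. By the second condition, the right entries of
the commutators on the right of \eqref{eq:borel} are summable over $l$ in $\cS$.
So $[A',Q]\in\sum_j[B_j,\cS]+[\Lambda,\cS]$, and $A'\in\cB$.
\end{proof}

\subsection{Storing finitely many smoothing operators}

\begin{lemma}\label{l:iso}
Let $H\in\CLs^0$ be self--adjoint with leading symbol $h$. Let $J\subset h(Z)$ be a
compact interval with non--empty interior. Then there is an isometry $V$ from
$L^2(M,E)$ into the spectral subspace of $H$ for $J$ such that $V\cS\subset\cS$.
\end{lemma}

\begin{proof}
Take a real $\theta\in C_c^\infty(\R)$, $\theta\ne0$, with support in $J$, and any
weight $\Lambda$. By Lemma \ref{l:weyl}, $T=\theta(H)\Lambda^{-1}\theta(H)$ is a
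non--negative element of $\CL^{-1}$ whose leading symbol is not identically zero.
For such an operator the Weyl law of \textsc{Birman} and \textsc{Solomyak} (see
\cite[Thm.\ A]{Pon26}) says that the positive eigenvalues satisfy
$\mu_j\sim cj^{-1/n}$ with $c>0$.

Corresponding orthonormal eigenvectors $f_j$ lie in the range of $\theta(H)$. From
$f_j=\mu_j^{-k}T^kf_j$ we get $\|\Lambda^kf_j\|\le C_kj^{k/n}$. The coefficients of a
smooth section in the basis $(e_j)$ decrease rapidly. Hence the isometry
$Ve_j=f_j$ is continuous on $C^\infty(M,E)$, and $V\cS\subset\cS$.
\end{proof}

\begin{prop}\label{p:store}
Let $H\in\CLs^0$ and $P\in\CLs^a$ be self--adjoint, with $h=\sigma_0(H)$ not
constant, and let $R_1,\dots,R_m\in\cS$. Then there is a self--adjoint
$P'\in P+\cS$ such that $\cB(H,P')$ contains $P,R_1,\dots,R_m$.
\end{prop}

\begin{proof}
Let $\Sigma,\Sigma'\subset\R$ be compact. We say that an operator $S$ is
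\emph{carried} by the rectangle $\Sigma\times\Sigma'$ if $\phi(H)S=0$ for all smooth
$\phi$ vanishing on $\Sigma$, and $S\psi(H)=0$ for all smooth $\psi$ vanishing on
$\Sigma'$.

The set $h(Z)$ is a non--degenerate interval. Choose seven points $z_w$, indexed by
$w\in\Z/7$, and $\delta>0$ such that the intervals $I_w=[z_w-4\delta,z_w+4\delta]$
are disjoint and contained in $h(Z)$.

\emph{1. Cutting $P$ down to a band.} Let $\eta_\mu\in C_c^\infty(\R)$ be finitely
many real functions with supports of diameter at most $\delta$ and with sum $1$ on
$\spec H$. Let $P^\flat$ be the sum of the terms $\eta_\mu(H)P\eta_\nu(H)$ for which
$\supp\eta_\mu$ meets $\supp\eta_\nu$. It is self--adjoint, and each of its terms is
carried by a rectangle in the band $\Delta=\{(x,x')\mid|x-x'|\le2\delta\}$.

For any other term choose $\chi\in C_c^\infty(\R)$ equal to $1$ on $\supp\eta_\mu$
and to $0$ on $\supp\eta_\nu$. Then
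\[
 \eta_\mu(H)P\eta_\nu(H)=\eta_\mu(H)\bigl((\ad\chi(H))^kP\bigr)\eta_\nu(H)
 \in\CL^{a-k}\qquad\text{for all }k.
\]
Hence $R_0:=P-P^\flat\in\cS$.

\emph{2. Factoring $R_0,\dots,R_m$.} Choose real $\chi_\mu\in C_c^\infty(\R)$,
$\mu\in\Z/7$, with sum $1$ on $\spec H$ and with $\supp\chi_\mu\cap I_w=\emptyset$ for
$w\ne\mu$. Let $\Gamma=\{1,2,4\}\subset\Z/7$. This classical difference set
satisfies
\begin{equation}\label{eq:seven}
 \Gamma-\Gamma=\Z/7,\qquad \Gamma\cap(-\Gamma)=\emptyset.
\end{equation}
Put $\Sigma_w=\bigcup_{\mu\in w+\Gamma}\supp\chi_\mu$. By the first property, any two
of the sets $\supp\chi_\mu$ lie in a common $\Sigma_w$.

Every $R\in\cS$ is a product $R'R''$ with $R',R''\in\cS$. Indeed, in the basis
$(e_j)$ take $R'=\diag(\epsilon_j)$ and $R''_{jl}=R_{jl}/\epsilon_j$, where
$\epsilon_j=2^{-j}+\sup_l|R_{jl}|^{1/2}$. By polarization,
\[
 \chi_\mu(H)R\chi_\nu(H)=\frac14\sum_{k=0}^3i^kT_{(k)}T_{(k)}^*,\qquad
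 T_{(k)}=\chi_\mu(H)R'+i^k\chi_\nu(H)(R'')^*.
\]
So there are finitely many $T_\alpha\in\cS$ and $w_\alpha\in\Z/7$ with two
properties. Each of $R_0,\dots,R_m$ is a linear combination of the
$T_\alpha T_\alpha^*$, and $\phi(H)T_\alpha=0$ whenever $\phi$ vanishes on
$\Sigma_{w_\alpha}$.

\emph{3. The perturbation.} Choose pairwise disjoint non--degenerate compact
intervals $J_\alpha\subset[z_{w_\alpha}-\delta,z_{w_\alpha}+\delta]$. Let $V_\alpha$ be
the corresponding isometries from Lemma \ref{l:iso}. Put
\[
 S_\alpha=T_\alpha V_\alpha^*=(V_\alpha T_\alpha^*)^*\in\cS,\qquad
 P'=P^\flat+\sum_\alpha(S_\alpha+S_\alpha^*).
\]
Then $S_\alpha$ is carried by $\Sigma_{w_\alpha}\times J_\alpha$, and $S_\alpha^*$ by
$J_\alpha\times\Sigma_{w_\alpha}$.

These rectangles miss $\Delta$, because $\Sigma_w\cap I_w=\emptyset$. They are also
pairwise disjoint. For two rectangles of the same kind this is clear. If
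$\Sigma_{w_\alpha}\times J_\alpha$ met $J_\gamma\times\Sigma_{w_\gamma}$, then both
$w_\gamma-w_\alpha$ and $w_\alpha-w_\gamma$ would lie in $\Gamma$, contradicting
\eqref{eq:seven}.

Given $\alpha$, we can therefore choose real $\phi,\psi\in C_c^\infty(\R)$, equal to
$1$ on $\Sigma_{w_\alpha}$ and $J_\alpha$ respectively, such that
$\supp\phi\times\supp\psi$ misses $\Delta$ and all the other rectangles. Then
\[
 S_\alpha=\phi(H)P'\psi(H),\qquad S_\alpha^*=\psi(H)P'\phi(H).
\]
By Lemma \ref{l:weyl} the algebra $\cB(H,P')$ contains $\phi(H)$ and $\psi(H)$. So it
contains $S_\alpha$, $S_\alpha^*$ and $S_\alpha S_\alpha^*=T_\alpha T_\alpha^*$. Hence it
contains $R_0,\dots,R_m$, as well as $P^\flat$ and $P=P^\flat+R_0$.
\end{proof}

\subsection{Proof of Theorem \ref{t:smooth}}

The next lemma is elementary. Similar manipulations of kernels appear in
\cite{Pon10} and \cite[Sec.\ 4.1]{LeNe13}.

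\begin{lemma}\label{l:diff}
There are differential operators $A_1,\dots,A_m$ on $E$ with
$\sum_j[A_j,\cS]=\cS_0$.
\end{lemma}

\begin{proof}
We take the components $f_j$ of an embedding of $M$ in a euclidean space, covariant
derivatives $\nabla_{v_j}$ along finitely many vector fields spanning $TM$, and
finitely many sections $m_j$ spanning $\End E$.

For $Q\in\cS$ let $\kappa(Q)$ be the restriction of its kernel to the diagonal. The
map $\kappa:\cS\to C^\infty(M,\End E)$ is onto, and
\[
 \tr\kappa([\nabla_v,Q])=\dv\bigl(\tr\kappa(Q)\,v\bigr),\qquad
 \kappa([m_j,Q])=[m_j,\kappa(Q)].
\]
The first formula follows from $\Tr(\phi[\nabla_v,Q])=-\Tr((v\phi)Q)$ for
$\phi\in C^\infty(M)$.

Let $R\in\cS_0$. Since $M$ is connected and $\int\tr\kappa(R)=0$, the function
$\tr\kappa(R)$ is a divergence. Subtracting commutators with the $\nabla_{v_j}$, we
may assume that $\tr\kappa(R)=0$. Subtracting commutators with the $m_j$, we may
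assume that $\kappa(R)=0$. By Hadamard's lemma and a partition of unity, the kernel
of $R$ is then $\sum_j(f_j(x)-f_j(x'))K_j(x,x')$ with smooth $K_j$. This means that
$R\in\sum_j[f_j,\cS]$. The reverse inclusion is clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:smooth}]
Let $(H,P)$ be generating. By Proposition \ref{p:modS}, the operators of Lemma
\ref{l:diff} can be written as $A_j=A_j'+R_j$ with $A_j'\in\cB(H,P)$ and
$R_j\in\cS$. Choose $P'$ by Proposition \ref{p:store}. Since $P\in\cB(H,P')$, we have
$\cB(H,P)\subset\cB(H,P')$. So $\cB(H,P')$ contains all $A_j$, and
$[H,\cS]+[P',\cS]=\cS_0$. The pair $(H,P')$ is generating because $P'-P\in\cS$.
\end{proof}

\section{Classification of traces by two operators}\label{s:main}

\subsection{General classical pseudodifferential operators}

The order $a$ is now arbitrary. We keep the notation \eqref{eq:Cc}.

\begin{theorem}\label{t:main}
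For every $a\in\R$ there are self--adjoint $H\in\CLs^0$ and $P\in\CLs^a$ such that
$P$ has an inverse in $\CL^{-a}$, $[H,\cS]+[P,\cS]=\cS_0$, and
\[
 \cC^c(H,P)=\cK^{c-1}\qquad\text{for all }c\in\R.
\]
\end{theorem}

\begin{proof}
We first find a pair with $P$ invertible which satisfies $[H,\cS]+[P,\cS]=\cS_0$ and
both conclusions of Proposition \ref{p:symbol}. Adding a constant to $P$ changes no
commutator. So for $a=0$ we take the pair of Theorem \ref{t:smooth} and add a large
constant to $P$.

For $a\ne0$ we start from the pair of Theorem \ref{t:smooth} for the order $1$. After
adding a constant it has the form $(H,\Lambda)$ with a weight $\Lambda$. Put
$P=\Lambda^a$. By the mean value theorem and Lemma \ref{l:schur},
$[\Lambda,\cS]\subset[P,\cS]$. For $Q\in\CL^t$, Eq.\ \eqref{eq:power} gives
\[
 [P,a^{-1}\Lambda^{1-a}Q]-[\Lambda,Q]\in\CL^{t-1}.
\]
By \eqref{eq:defect}, $\Tr_\Lambda$ vanishes on both commutators. Hence both parts of
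Proposition \ref{p:symbol} pass from $(H,\Lambda)$ to $(H,P)$.

By \eqref{eq:easy} we have $\cC^c\subset\cK^{c-1}$. Conversely, let $A\in\cK^{c-1}$.
Then $\Res A=0$, and so $\res\tr\sigma_{c-1}(A)=0$. By Proposition
\ref{p:symbol}~(1) we can subtract an element of $\cC^c$ to obtain an operator in
$\CL^{c-2}$, whose residue trace is again zero. We repeat this with
$c-1,c-2,\dots$ and sum the right entries of the commutators asymptotically. The
result is
\[
 A=C+R,\qquad C\in\cC^c,\quad R\in\cS.
\]

If $\tau_{c-1}=\TR$, then $\Tr R=\TR(A-C)=0$, so $R\in\cS_0\subset\cC^c$. This proves
the claim for $c\notin\Z_{\ge1-n}$. In particular $\cK^{-n-1}=\cC^{-n}$.

If $c\in\Z_{\ge1-n}$, let $\Theta$ be as in Proposition \ref{p:symbol}~(2). For a
suitable $\lambda\in\C$ we have $R-\lambda\Theta\in\cK^{-n-1}=\cC^{-n}$. Hence
$R\in\cC^{1-n}\subset\cC^c$.
\end{proof}

\subsection{Proof of Theorem \ref{t:A}}

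1. Put $P_1=HP$ and $P_2=P$. By \eqref{eq:prod}, $[P_1,Q]=[H,PQ]+[P,QH]$. Since $P$ is
invertible, it follows that
\begin{equation}\label{eq:same}
 [P_1,\CL^b]+[P_2,\CL^b]=[H,\CL^{a+b}]+[P,\CL^b].
\end{equation}
The same holds with $\cS$ in place of $\CL^b$ and $\CL^{a+b}$. Now apply Theorem
\ref{t:main}.

2. By part 1, $\tau$ vanishes on the kernel of the non--zero functional
$\tau_{a+b-1}$. So there is a unique $\lambda$ such that $\tau-\lambda\bar\tau_{a+b}$
vanishes on $\CL^{a+b-1}$. This difference factors uniquely through $\sigma_{a+b}$.

3. Put $s=a+b-1$ and suppose that $[P,\CL^b]=\cK^s$ for some $P\in\CLs^a$. We have
$P[P,Q]=[P,PQ]\in\cK^{s+a}$ by \eqref{eq:easy}. Hence there is $\lambda\in\C$ with
\begin{equation}\label{eq:one}
 \tau_{s+a}(PA)=\lambda\,\tau_s(A)\qquad\text{for all }A\in\CL^s.
\end{equation}
If $\tau_{s+a}=\TR$, then testing with $A\in\cS$ shows that $P$ is a constant, which is
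absurd.

So $\tau_{s+a}=\Res$, and $\CL^{-n-a}\subset\CL^s$. If $\tau_s=\TR$, then testing with
$A\in\cS$ gives $\lambda=0$. Otherwise $\tau_s=\Res$ and $a\in\Z$. In both cases
$P-\lambda$ is classical, and \eqref{eq:one} gives $\Res((P-\lambda)A)=0$ for all
$A\in\CL^{-n-a}$. If $P-\lambda$ had a non--zero leading symbol of degree
$a'\in a+\Z_{\ge0}$, this would fail for $A=(P-\lambda)^*\Lambda^{-n-2a'}$. Thus
$P-\lambda\in\CL^{a-1}$. It follows that $\tr\circ\,\sigma_s$ vanishes on
$[P,\CL^b]=\cK^s$. But $\cK^s$ has codimension one in $\CL^s$, whereas
$\tr\circ\,\sigma_s$ has infinite rank. This is a contradiction. \qed

\section{The number of commutators with free entries}\label{s:free}

In this section we prove Theorem \ref{t:B}.

\subsection{Trivial vector bundles}

Trace--free matrices over any unital ring are sums of two commutators
(\textsc{Mesyan} \cite{Mes06}). Here the matrix part and the scalar part have to share
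the same two commutators.

\begin{proof}[Proof of Theorem \ref{t:B} \textup{(1)}]
Let $H,P$ be the operators of Theorem \ref{t:main} on functions. Let $E_{jk}$ be the
matrix units, and let $U$ be an invertible $d\times d$ matrix with no zero entry. With
a constant $\rho>2\|H\|$ put
\[
 \mathbf H=\sum_{j=1}^d(H+j\rho)\otimes E_{jj},\qquad \mathbf P=P\otimes U.
\]
Let $c=a+b$ and $\cC=[\mathbf H,\CL^c]+[\mathbf P,\CL^b]$. As in \eqref{eq:same},
$\cC=[\mathbf H\mathbf P,\CL^b]+[\mathbf P,\CL^b]$. So it suffices to show that
$[\CL^a,\CL^b]\subset\cC$.

Put $\cG^s=\{B\in\CL^s\mid[B,\CL^{c-s}]\subset\cC\}$. By \eqref{eq:prod} and
\eqref{eq:inv}, $\cG^s\cG^t\subset\cG^{s+t}$, and an inverse in $\CL^{-s}$ of an
element of $\cG^s$ lies in $\cG^{-s}$. The diagonal entries of $\mathbf H$ have
disjoint spectra, so $E_{jj}$ is a Riesz projection of $\mathbf H$. The resolvent is a
continuous function with values in $\CL^0$, and
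\[
 [E_{jj},Q]=\Bigl[\mathbf H,\frac1{2\pi i}\oint(z-\mathbf H)^{-1}Q(z-\mathbf H)^{-1}dz\Bigr].
\]
Thus $E_{jj}\in\cG^0$, and so $H\otimes1\in\cG^0$. Next, $P\otimes E_{jk}$ is a multiple
of $E_{jj}\mathbf PE_{kk}$ and lies in $\cG^a$. Therefore $P\otimes1\in\cG^a$ and
$E_{jk}\in\cG^0$.

Commutators with the $E_{jk}$ span the space of all $A\in\CL^c$ with $\sum_jA_{jj}=0$.
By Theorem \ref{t:main}, commutators with $H\otimes1$ and $P\otimes1$ give
$\cK^{c-1}(M)\otimes E_{11}$, where $\cK^{c-1}(M)$ refers to operators on functions. So
$\cC$ contains all $A\in\CL^c$ with $\sum_jA_{jj}\in\cK^{c-1}(M)$. For $A=[B,Q]$ with
$B\in\CL^a$ and $Q\in\CL^b$, this sum equals $\sum_{j,k}[B_{jk},Q_{kj}]$. It lies in
$\cK^{c-1}(M)$ by \eqref{eq:easy}.
\end{proof}

\subsection{Lower bounds}

Every trace--free $f\in\cP_E^{a+b}$ is a finite sum of commutators of elements of
$\cP_E^a$ and $\cP_E^b$. It is therefore the leading symbol of an element of
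$[\CL^a,\CL^b]$. So for parts 2 and 3 it suffices to give lower bounds in the algebra
$C^\infty(Z,\End E)$. There the obstructions are known. The first is a smooth version
of an example of \textsc{Lissner} \cite{Lis61}. The second goes back to
\textsc{Pedersen} and \textsc{Petersen} \cite{PePe70}; see also \textsc{Robert}
\cite{Rob13}.

\begin{proof}[Proof of Theorem \ref{t:B} \textup{(2)--(4)}]
2. We have $\dim Z\ge3$. Choose a trace--free $f$ which in some chart equals
$z_1m_1+z_2m_2+z_3m_3$ near $z=0$, where $m_1,m_2,m_3$ is a basis of
$\mathfrak{sl}_2(\C)$. Suppose that $f=[u,v]$. We may take $u$ and $v$ trace--free.
Differentiating $\tr(uf)=0$ at $z=0$ gives $\tr(u(0)m_j)=0$ for all $j$, so $u(0)=0$.
Likewise $v(0)=0$. Then $f$ vanishes to second order at $0$, a contradiction.

3. Suppose that $\diag(1,-1)=\sum_{j=1}^k[u_j,v_j]$ on $Z$. The upper left entry reads
\[
 \sum_j\bigl((u_j)_{12}(v_j)_{21}-(v_j)_{12}(u_j)_{21}\bigr)=1.
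\]
So the $2k$ sections $(u_j)_{12},(v_j)_{12}$ of the pull--back of $L$ have no common
zero. Hence the pull--back of $c_1(L)^{2k}$ vanishes in $H^{4k}(Z)$. By the Gysin
sequence, pull--back to $Z$ is injective in degrees below $2m$. Therefore $4k\ge2m$.

4. Take $H,P$ from Theorem \ref{t:main} with $a=0$. By \eqref{eq:easy} we have
$[\CL^0(M),\CL^b(M)]=\cK^{b-1}$, and each of its elements is of the form
$A=i[H,Q_1]+i[P,Q_2]$. Then $A^*=i[H,Q_1^*]+i[P,Q_2^*]$. So $\cK^{b-1}$ is stable under
adjoints, and if $A=A^*$ we can replace $Q_j$ by $\frac12(Q_j+Q_j^*)$.

For $b\ne1-n$, $\tau_{b-1}$ does not vanish on $\CL^{b-2}(M)$. Hence $\cK^{b-1}$
contains an operator with positive leading symbol, and then also a self--adjoint one.
On the other hand, let $P'\in\CL^0(M)$ be self--adjoint and let $Q\in\CL^b(M)$. The
leading symbol $\{\sigma_0(P'),\sigma_b(Q)\}$ of $i[P',Q]$ vanishes on any ray where
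$\sigma_0(P')$ attains its maximum.
\end{proof}

\end{document}
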